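\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cn}[1]{[\![#1]\!]}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
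\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A structure-preserving solution of the pole problem for\\
tensor-product splines on disks, tori, spheres and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polar and spherical grids of size $h$ have thin cells near their singularities, which limit explicit schemes to time steps of order $h^2$ on a disk and $h^3$ on a ball. We prove that this pole problem can be removed while keeping the de Rham structure and the order of accuracy. We consider balls and spheres of any dimension, their products such as solid tori, and splines of any degree. In each case we construct a subcomplex of the tensor-product spline complex that satisfies the inverse inequality of a Cartesian grid. It is defined by explicit local relations between B-spline coefficients, it has a stable local basis, and it admits local commuting projections that are uniformly bounded in every $L^q$. Its approximation order in the maximum norm is that of the full tensor-product spaces. As a result, the leap-frog broken-FEEC scheme for Maxwell's equations is stable and high-order accurate with time steps of order $h$, and every discrete eigenvalue, up to the largest one, is comparable to the exact eigenvalue of the same rank. We also show that no construction confined to a bounded number of rings around the pole can allow such time steps.
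\end{abstract}

\tableofcontents

\section{Introduction}

Finite element spaces that form a subcomplex of the de Rham complex are the standard way to discretize Maxwell's equations with exact Gauss laws and without spurious modes. Their theory is known as finite element exterior calculus (FEEC) \cite{AFW}. Tensor-product splines provide such complexes at any order \cite{BRSV}, and polar or spherical coordinates carry them to the geometries of fusion plasmas, planets and stars.

These coordinates create two difficulties. The first is that the mapped splines are not conforming at the singularity. For disk-like singularities this is well understood. Smooth polar splines were introduced in \cite{TSHH}, and they were extended to de Rham complexes on surfaces \cite{TH}, on solid tori \cite{PT,HP} and on hierarchical meshes \cite{CTV}. G\"u\c{c}l\"u, Patrizi and Campos Pinto \cite{GPC} characterized the conforming subspaces by their tensor-product coefficients. They also showed that an existing code only needs a sparse projection onto these subspaces, which is the broken-FEEC approach. Regularity conditions of higher order were proposed for scalar fields in \cite{Jiang}, and for the whole complex by Remmerswaal \cite{Rem}. Error estimates for scalar splines on singular patches can be found in \cite{Tak15,AZ}.

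The second difficulty is the \emph{pole problem}. The cells next to the singularity have width $h^2$ on a disk or a sphere, and $h^3$ on a ball, and they dictate the time step of explicit schemes. Regularity conditions help: a gain of a factor of about eleven is reported in \cite{Rem}. But they act on a bounded number of rings of coefficients, and we will see that they cannot change the order of the restriction. In geophysics and astrophysics the usual remedies are Fourier filters \cite{HSM,Ji} and the merging of cells \cite{Skinner,HEX}, or a change of grid \cite{ST}. Their justification is mostly experimental; for instance the recent analysis in \cite{HEX} is one-dimensional. Plain merging also has a cost. If only a bounded number of angular cells is left around the pole, piecewise polynomials in $\theta$ approximate $x_1=s\cos\theta$ there with an error of order $h$, whatever their degree (see \cite{Tak23} for this effect on self-similar meshes).

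In this article we show that a Cartesian time step, the de Rham structure and high-order accuracy can be had together, inside the given tensor-product spaces. The domains are balls and spheres of any dimension, and their products with each other and with intervals and circles. They include the three-dimensional ball, where the singular axis runs into a singular centre and for which we know of no earlier polar spline complex. We obtain the following results.
\begin{itemize}
\item We prove a \emph{lower bound}: on the disk, a subspace that allows time steps of order $h$ must discard a fixed fraction of all the coefficients.
\item We construct an explicit subcomplex $Z_h$ with a stable local basis and the \emph{Cartesian inverse inequality} $\norm{dv}\le Ch^{-1}\norm{v}$. It contains all the B-splines supported outside a prescribed neighbourhood of the singular set.
\item We construct \emph{local commuting projections} onto $Z_h$, uniformly bounded in $L^q$ for $1\le q\le\infty$, and prove error estimates in unweighted Sobolev spaces. In the maximum norm their order cannot be improved, even with the full tensor-product spaces.
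\item We deduce that the \emph{entire discrete spectrum} is comparable to the exact one, and that the leap-frog Maxwell scheme of degree $p$ has an error $O(\Delta t^2+h^p\abs{\log h}^{1/2})$ for $\Delta t\le c_0h$.
\end{itemize}
The constants depend on the degree. We have not tried to optimize them, and we report no numerical experiments.

The construction coarsens the angular direction dyadically towards the pole, as cell merging does. However, on a merged cell the B-spline \emph{coefficients} are required to be those of a trigonometric polynomial. In this way the fine-grid approximations of Cartesian polynomials survive at every level. Coarse de Rham complexes containing prescribed target fields are known in algebraic multigrid \cite{LV}. At the pole itself we use projected smooth forms as in \cite{Jiang,Rem}, and the radial cumulative sums of \cite{Rem}. Two further tools are borrowed: commuting projections built from primitives \cite{BRSV,CS}, and the averaged Poincar\'e operator \cite{IL,CM}. The main step of our proof is an induction on the dimension. It turns a nested family of complexes on a sphere, each with a local homotopy to the identity, into such a family on the ball and on the next sphere.

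Section~\ref{sec:setting} describes the setting and proves the lower bound. Section~\ref{sec:construction} defines the complexes and states the main results. Sections~\ref{sec:uni} and \ref{sec:polar} carry out the induction, Section~\ref{sec:approx} proves the error estimates, and Section~\ref{sec:appl} treats eigenvalues and Maxwell's equations. The facts on splines that we use are gathered in the Appendix.

\section{The pole problem for tensor-product splines}\label{sec:setting}

\subsection{Domains with polar singularities}

We call \emph{elementary domains} the interval $[0,1]$, the circle $\Sph^1$ with its angle $\theta$, and for $n\ge2$ the unit ball $\Ball^n$ and the unit sphere $\Sph^n$. The last two are parametrized by $(s,\omega)\in[0,L]\times\Gamma$, where $\Gamma=\Sph^{n-1}$:
\[
\begin{aligned}
\Ball^n&: & x&=s\omega, & L&=1, & \rho(s)&=s,\\
\Sph^n&: & x&=(\omega\sin s,\cos s), & L&=\pi, & \rho(s)&=\sin s.
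\end{aligned}
\]
The zeros of $\rho$ correspond to the \emph{poles}. An $\ell$-form can be written $u=a+ds\wedge b$, where $a$ and $b$ are forms on $\Gamma$ depending on $s$. We then have
\begin{equation}\label{metric}
\abs{u}^2=\rho^{-2\ell}\abs{a}_\Gamma^2+\rho^{2-2\ell}\abs{b}_\Gamma^2,\qquad
dx=\rho^{n-1}ds\,d\omega,\qquad
du=d_\Gamma a+ds\wedge(\partial_sa-d_\Gamma b).
\end{equation}
By iterating we obtain spherical coordinates, which we call the logical variables.

A \emph{model domain} $\Omega$ is a finite product of elementary ones, such as the cylinder $\Ball^2\times[0,1]$, the solid torus $\Ball^2\times\Sph^1$ or the shell $\Sph^2\times[0,1]$. We write $n$ for its dimension and $n_*$ for the largest dimension of a factor. Set $\delta=1$ on the interval and the circle, and $\delta(s,\omega)=\rho(s)\delta_\Gamma(\omega)=(x_1^2+x_2^2)^{1/2}$ on balls and spheres. On a product, $\delta$ is the minimum over the factors. The singular set is $\{\delta=0\}$. We denote by $\cB(x,t)$ the set of points of $\Omega$ at Euclidean distance less than $t$ from $x$.

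We treat natural and essential boundary conditions together. Let $D$ be the closure, for the norm $\norm{u}_{L^1}+\norm{du}_{L^1}$, of the smooth forms (natural case) or of the smooth forms supported away from $\partial\Omega$ (essential case). By the usual density theorems on Lipschitz domains, $D$ consists of the integrable forms with integrable distributional derivative, and with zero trace in the essential case. The Hilbert de Rham complex is
\[
V^\ell=\{u\in D:\ u \text{ is an $\ell$-form and } u,du\in L^2\}.
\]
We equip it with inner products $\sprod{\cdot}{\cdot}$ that are equivalent to those of $L^2$, with norms $\norm{\cdot}$. This accounts for bounded, uniformly positive material coefficients, and for any bi-Lipschitz deformation of $\Omega$.

\subsection{The tensor-product spline complex}

In each logical variable we take B-splines $B_r$ of degree $p\ge1$ on open or periodic knots, and the associated splines $M_r$ of degree $p-1$ (see the Appendix). All knot intervals have length between $\sigma h$ and $h$, for a fixed $\sigma>0$. The space $W_h^\ell$ is spanned by the pushforwards of the $\ell$-forms having one factor $B_r(s)$ or $M_r(s)\,ds$ for each logical variable $s$. These spaces form a complex $W_h$ for the derivative in the logical variables. By \eqref{metric} and induction they lie in $L^1$, but in general not in $V^\ell$ \cite{GPC}.

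Our construction will involve a fixed parameter $\eta\in(0,1]$. Throughout we assume $h\le h_0$. The number $h_0$, the constants $C$ and $c_0$, and those implied by $\lesssim$ and $\simeq$ depend only on $\Omega$, $p$, $\sigma$, $\eta$ and the equivalence constants of the inner products.

\subsection{The time step restriction}

On a subcomplex $Y^\ell\subset V^\ell$, the leap-frog scheme for Maxwell's equations computes $\bE^\nu\in Y^1$ and $\bB^\nu\in Y^2$ at the times $t_\nu=\nu\Delta t$ by
\begin{equation}\label{leap}
\left\{
\begin{aligned}
\bB^{\nu+1/2}&=\bB^\nu-\tfrac{\Delta t}{2}\,d\bE^\nu,\\
\sprod{\bE^{\nu+1}-\bE^\nu}{v}&=\Delta t\,\sprod{\bB^{\nu+1/2}}{dv}-\Delta t\,\sprod{\bJ(t_{\nu+1/2})}{v}\quad\text{for all } v\in Y^1,\\
\bB^{\nu+1}&=\bB^{\nu+1/2}-\tfrac{\Delta t}{2}\,d\bE^{\nu+1}.
\end{aligned}
\right.
\end{equation}
It has exponentially growing solutions as soon as $\Delta t\,\norm{d}_{Y^1}>2$, where $\norm{d}_Y=\sup_{v\in Y}\norm{dv}/\norm{v}$. On a Cartesian grid this norm is of order $h^{-1}$.

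\begin{prop}\label{prop:lower}
\emph{(i)} Let $\Omega=\Ball^2$ and $\ell\in\{0,1\}$. If $Y\subset W^\ell_h\cap V^\ell$ has codimension $N_0\le c_0h^{-2}$ in $W_h^\ell$, then
\[
\norm{d}_Y\gtrsim\frac{1}{h^2(1+N_0h)}.
\]
\emph{(ii)} Let $\Omega=\Ball^n$ and $\ell<n$. If $Y\subset V^\ell$ contains the basis functions of $W^\ell_h$ whose non-periodic indices are all at distance at least $r_0$ from their extreme values, then $\norm{d}_Y\gtrsim h^{-n}$, with a constant depending on $r_0$.
\end{prop}

\begin{proof}
(i) Let $N_\theta\simeq h^{-1}$ be the dimension of the angular spline space, and cut the circle into $\lfloor N_\theta/2\rfloor$ equal arcs. The splines $w$ with zero mean on each arc form a space of dimension at least $N_\theta/2$, and they satisfy $\norm{w}_{L^2}\lesssim h\norm{w'}_{L^2}$. With such $w_r$, consider the forms $\sum_{r=1}^RB_r(s)w_r(\theta)$ if $\ell=0$, and $\sum_{r=1}^RM_r(s)w_r(\theta)\,ds$ if $\ell=1$. For some $R\simeq1+N_0h$ they form a space of dimension larger than $N_0$, so one of them, $v\ne0$, lies in $Y$. Since $\abs{dv}\ge\abs{\partial_\theta v}/s$ and $s\le(R+1)h$ on its support, we get $\norm{dv}\gtrsim(Rh^2)^{-1}\norm{v}$.

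(ii) Take a basis function $v$ without factor $d\theta$, with index $r_0+p+1$ in every non-periodic variable. The metric is diagonal and independent of $\theta$, and $\abs{d\theta}=1/\delta$. Hence $\abs{dv}\ge\abs{\partial_\theta v}/\delta$. On the support of $v$ we have $\delta\lesssim h^{n-1}$, and $\norm{\partial_\theta v}\gtrsim h^{-1}\norm{v}$.
\end{proof}

Constraints on a bounded number of rings, as in \cite{TSHH,TH,GPC,Jiang,Rem}, give $N_0\lesssim h^{-1}$ on the disk and therefore force $\Delta t\lesssim h^2$. A time step of order $h$ requires $N_0\gtrsim h^{-2}$.

\section{Construction of spline complexes with a Cartesian inverse inequality}\label{sec:construction}

\subsection{Work plan}

By Proposition~\ref{prop:lower}, the angular resolution must be reduced in a fixed neighbourhood of the pole. To resolve a length $H$ at distance $\rho$ from the pole, we need a complex on $\Gamma$ that resolves the angle $H/\rho$. The ball $\Ball^3$ thus calls for complexes on $\Sph^2$ at all scales, and each of them calls for complexes on $\Sph^1$ at all scales. On every model domain we therefore define nested subcomplexes
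\[
Z_0\subset Z_1\subset\dots\subset Z_J=:Z_h\subset W_h,\qquad 2^{-J}\simeq h,
\]
where level $j$ resolves the length $H=2^{-j}$. We keep this meaning of $H$ throughout. To retain accuracy, the coarsest level will already contain the fine-grid approximations of polynomial forms.

\subsection{The univariate spaces}

Fix a logical variable $s$, with range $[0,L]$, or $\RR/L\ZZ$ with $L=2\pi$. Periodic splines are viewed as splines on the real line. Let $\xi_r$ be the Greville points, and let $\cI f=\sum_r\gamma_r(f)B_r$ be the quasi-interpolant recalled in the Appendix. On 1-forms we set $\cI(f'ds)=(\cI f)'ds$. Let $\bar p=p+\dim\Omega$, a number that stays fixed when we pass to the factors of $\Omega$ and to their spheres $\Gamma$. The \emph{target space} is
\[
\cT=\begin{cases}
\Span\{s^\nu:\ 0\le\nu\le\bar p\}&\text{if $s$ ranges over $[0,1]$},\\
\Span\{1,\ s,\ \cos\nu s,\ \sin\nu s:\ 1\le\nu\le\bar p\}&\text{if $s$ is an angle}.
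\end{cases}
\]

Let $J$ be the smallest integer such that $2\pi2^{-J}\le\xi_{r+1}-\xi_r$ for all $r$ and all variables. For $0\le j\le J$, call $r$ a \emph{break index} of level $j$ if $(\xi_{r-1},\xi_r]$ contains a multiple of $L2^{-j}$. For a non-periodic variable, with indices $0\le r\le N$, we use $\max(j,4)$ in place of $j$, keep only the break indices in $[p,N-p]$, and add $0$ and $N$. A \emph{block} is a set $\beta=\{r_-,\dots,r_+\}$, where $r_-<r_+$ are consecutive break indices. Each block of level $j+1$ lies in a block of level $j$, and $r_+-r_-\simeq H/h$.

\begin{dfn}\label{def:uni}
Let $E_\beta=\{(\gamma_r(f))_{r\in\beta}:f\in\cT\}$. The space $X_j^0$ consists of the splines $\sum_rc_rB_r$ such that $(c_r)_{r\in\beta}\in E_\beta$ for every block $\beta$ of level $j$. The space $X^1_j$ consists of the spline 1-forms whose primitives satisfy the same conditions. On the interval and on the circle we set $Z_j=X_j$.
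\end{dfn}

At level $J$ these conditions are void. Indeed an inner block has two indices, and $1,s\in\cT$. An end block has $p+1$ indices, and the elements of $\cT$ have arbitrary Taylor polynomials of degree $p$, since $\cT$ is the kernel of a linear differential operator with constant coefficients and order larger than $p$.

\subsection{The spaces on balls, spheres and products}

Call $\abs{\alpha}+\ell$ the \emph{weight} of the monomial form $x^\alpha dx_{i_1}\wedge\dots\wedge dx_{i_\ell}$. Let $\cP(\Omega)$ be spanned by the pullbacks to $\Omega$ of the monomial forms of weight at most $\bar p$ in the ambient Euclidean space. It is closed under $d$. We still denote by $\cI$ the tensor product of the univariate operators $\cI$. It commutes with the logical derivative.

Let $\Omega$ be a ball or a sphere, and assume that $A_k:=Z_k(\Gamma)$ is defined for $0\le k\le J$. For a space $A$ of forms on $\Gamma$, put
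\[
\cT[A]=\Span\{fa,\ f'ds\wedge b:\ f\in\cT,\ a,b\in A\},
\]
and let $\cI_s$ denote $\cI$ acting on the variable $s$ only. For each pole, let $\cG$ be the space of forms in $\cT[\cP(\Gamma)]$ that are smooth on $\Omega$ near that pole. Inserting the parametrization in a monomial form shows that
\begin{equation}\label{PinG}
\cP(\Omega)\subset\cG\subset\cT[\cP(\Gamma)].
\end{equation}

Any $v\in W_h$ reads $v=\sum_rB_r\mathsf a_r+\sum_rM_r\,ds\wedge\mathsf b_r$, with spline forms $\mathsf a_r,\mathsf b_r$ on $\Gamma$. For a block $\beta$ of level $j$ in the variable $s$, we write $v|_\beta$ for the family formed by $(\mathsf a_r)_{r_-\le r\le r_+}$ and $(\mathsf b_r)_{r_-\le r<r_+}$. We attach to $\beta$ a radius and an angular level,
\[
\rho_\beta=\min_{r\in\beta}\rho(\xi_r),\qquad
k(\beta)=\min\big(\{k\ge0:\ 2^{-k}\rho_\beta\le\eta H\}\cup\{J\}\big).
\]
The block is called \emph{polar} if $\rho_\beta=0$. It follows from this definition that
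\begin{equation}\label{iso}
2^{-k(\beta)}\max(\rho_\beta,H)\simeq H.
\end{equation}

\begin{dfn}\label{def:Z}
On a ball or a sphere, $Z_j$ consists of the $v\in W_h$ such that, for all blocks $\beta$ of level $j$,
\[
v|_\beta\in(\cI\cG)|_\beta\quad\text{if $\beta$ is polar},\qquad
v|_\beta\in\big(\cI_s\cT[A_{k(\beta)}]\big)|_\beta\quad\text{otherwise}.
\]
On a product, $Z_j$ is the tensor product of the complexes $Z_j$ of the factors.
\end{dfn}

Since $v|_\beta$ determines $(dv)|_\beta$, and since $\cG$ and $\cT[A_k]$ are closed under $d$, each $Z_j$ is a subcomplex of $W_h$.

\begin{oss}
Consider $Z^0_h$ on the disk, with uniform angular knots. Away from the first $p+1$ rings, the ring of coefficients at radius $s$ is cut into arcs of opening $\simeq h/s$. On each arc the coefficients are samples of a trigonometric polynomial of degree $\bar p$ plus a linear function. On the first radial cell the spline is a Cartesian polynomial of degree $p$ whose angular factors are replaced by their quasi-interpolants. In particular it satisfies the coefficient relations of the $C^1$ space of \cite[Sec.~3]{GPC} for spline mappings.
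\end{oss}

\subsection{Main results}

We say that a linear operator $T$ on integrable forms is \emph{$H$-local} if $\norm{Tu}_{L^q}\lesssim\norm{u}_{L^q}$ for $1\le q\le\infty$, and if $\supp Tu$ lies within a distance $CH$ of $\supp u$. We will prove the following two properties at every level.
\begin{itemize}
\item[(B)] The forms in $Z_j$ are bounded, and their logical derivative is their distributional derivative. Each $Z_j^\ell$ has a basis $(\varphi_\mu)$ attached to points $x_\mu$, of which at most $C$ lie in any ball of radius $H$, such that
\[
\supp\varphi_\mu\subset\cB(x_\mu,CH),\qquad\abs{\varphi_\mu}+H\abs{d\varphi_\mu}\lesssim1,\qquad
\abs{c_\mu}\lesssim H^{-n}\norm{v}_{L^1(\cB(x_\mu,CH))}
\]
for all $v=\sum_\mu c_\mu\varphi_\mu$.
\item[(P)] There are a projection $\Pi$ onto $Z_j\cap D$ that preserves the degree, and an operator $K$ that lowers it by one, such that $\Pi$ and $H^{-1}K$ are $H$-local, $KD\subset D$, and
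\begin{equation}\label{homotopy}
u-\Pi u=dKu+Kdu\qquad\text{for all } u\in D.
\end{equation}
\end{itemize}
Applying \eqref{homotopy} to $u$ and to $du$ gives $d\Pi u=\Pi du$. The accuracy will be expressed with the functions
\[
\eps_0(x)=h^{p+1},\qquad\eps_\ell(x)=h^p\,(h+\delta(x))^{1-\min(\ell,n_*)}\quad\text{for }\ell\ge1.
\]

\begin{thm}\label{thm:main}
Let $\Omega$ be a model domain and $p\ge1$. For natural or essential boundary conditions, the complex $Z_h$ has the following properties, where $1\le q\le\infty$.
\begin{itemize}
\item[(i)] It contains every basis function of $W_h$ supported in $\{\delta\ge2\eta\}$.
\item[(ii)] It satisfies \emph{(B)} with $H\simeq h$. In particular, for $v=\sum_\mu c_\mu\varphi_\mu\in Z_h^\ell$,
\begin{equation}\label{inverse}
\norm{v}_{L^q}\simeq h^{n/q}\norm{(c_\mu)}_{l^q},\qquad\norm{dv}_{L^q}\lesssim h^{-1}\norm{v}_{L^q}.
\end{equation}
\item[(iii)] It satisfies \emph{(P)} with $H\simeq h$. In particular $\Pi$ is a local, uniformly $L^q$-bounded commuting projection, and $Z_h\cap D$ has the cohomology of the continuous complex.
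\item[(iv)] Let $0\le m\le p+1$ be an integer, and let $u$ be an $\ell$-form in $W^{m,q}(\Omega)$, with zero trace if $m\ge1$ and the conditions are essential. Then for all $x\in\Omega$,
\begin{equation}\label{localerr}
\norm{u-\Pi u}_{L^q(\cB(x,h))}\lesssim\big(h^m+\eps_\ell(x)\big)\norm{u}_{W^{m,q}(\cB(x,Ch))}.
\end{equation}
In particular,
\begin{equation}\label{globalerr}
\norm{u-\Pi u}_{L^q(\Omega)}\lesssim h^m\norm{u}_{W^{m,q}(\Omega)}\qquad\text{if } m\le p+1-\min(\ell,n_*).
\end{equation}
\end{itemize}
\end{thm}

\begin{oss}[Optimality]
Thus $0$-forms converge with order $p+1$ and $1$-forms with order $p$, and all forms converge with order at least $p$ away from the singular set. For $q=\infty$ the order $p+1-\min(\ell,n_*)$, when nonnegative, cannot be improved in $W_h^\ell$ itself. To see this on a ball or a sphere, take $u$ equal near a pole to a monomial form of weight $p+1$ in the coordinates $y=s\omega$. Then $u=s^{p+1}a+s^pds\wedge b$ with $a,b$ independent of $s$. On the first radial cell, the corresponding components of any $v\in W^\ell_h$ have degrees $p$ and $p-1$ in $s$. By \eqref{metric} and scaling, $\norm{u-v}_{L^\infty}\gtrsim h^{p+1-\ell}$. On a product one argues in the largest factor.
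\end{oss}

Let $\lambda_1\le\lambda_2\le\dots$ be the nonzero eigenvalues of the problem $\sprod{du}{dv}=\lambda\sprod{u}{v}$ on $V^\ell$, and let $\lambda_{h,1}\le\dots\le\lambda_{h,N_h}$ be those on $Z^\ell_h\cap D$.

\begin{cor}\label{cor:spec}
For $0\le\ell<n$ we have $\lambda_{h,i}\simeq\lambda_i$ uniformly for all $1\le i\le N_h$. Moreover $\lambda_{h,i}\to\lambda_i$ as $h\to0$, for each $i$.
\end{cor}

\begin{cor}\label{cor:maxwell}
Let $n\ge2$, and let $\bE,\bB\in C^3([0,T];L^2)\cap C^1([0,T];W^{p,\infty})$, with values in $V^1$ and $V^2$, solve
\[
\partial_t\bB+d\bE=0,\qquad\sprod{\partial_t\bE}{v}=\sprod{\bB}{dv}-\sprod{\bJ}{v}\quad\text{for all }v\in V^1.
\]
If $\Delta t\le c_0h$, the scheme \eqref{leap} on $Z_h\cap D$ is stable. With $\bE^0=\Pi\bE(0)$ and $\bB^0=\Pi\bB(0)$ it satisfies, for $t_{\nu+1/2}\le T$,
\[
\norm{\bE^\nu-\bE(t_\nu)}+\norm{\bB^{\nu+1/2}-\bB(t_{\nu+1/2})}\lesssim\Delta t^2+h^p\abs{\log h}^{1/2},
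\]
where the constant also depends on $T$ and on the above norms of the solution.
\end{cor}

\begin{oss}[Broken-FEEC form]
Since $W_h\subset L^1$, the restriction $P$ of $\Pi$ to $W_h$ is a conforming projection in the sense of \cite{GPC}. A B-spline has a support of diameter $O(h)$, which meets $O(1)$ of the balls $\cB(x_\mu,Ch)$. Hence the matrix of $P$ factors, through the basis $(\varphi_\mu)$, into two matrices with $O(h^{-n})$ nonzero entries. Now use $P$ in the Maxwell scheme of \cite{GPC}, that is, replace $d$ by $dP$, test the source with $Pv$, and use the mass form $\sprod{Pu}{Pv}$ plus any inner product of $(I-P)u$ and $(I-P)v$. Testing with $Pv$ and $(I-P)v$ shows that $(P\bE^\nu,P\bB^\nu)$ solves \eqref{leap} and that the remaining part is constant. So Corollary~\ref{cor:maxwell} applies to a tensor-product code in which only the projection is changed. By (B), the mass matrices in the basis $(\varphi_\mu)$ are sparse and uniformly well conditioned.
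\end{oss}

\section{Study of the univariate spaces and of polynomial forms}\label{sec:uni}

\subsection{Inequalities on a block}

\begin{lem}\label{lem:block}
Let $\beta$ be a block of level $j$, let $f\in\cT$, and put $c_r=\gamma_r(f)$ and $\abs{c}=\max_{r\in\beta}\abs{c_r}$.
\begin{itemize}
\item[(a)] We have $\abs{c_{r+1}-c_r}\lesssim(h/H)\abs{c}$ for $r_-\le r<r_+$.
\item[(b)] There is an interval $I_\beta\subset\bigcup_{r\in\beta}\supp B_r$, independent of $f$ and at distance $\gtrsim H$ from the end points if there are any, such that $\abs{c}\lesssim H^{-1}\norm{w}_{L^1(I_\beta)}$ for every spline $w$ with coefficients $c_r$ on $\beta$.
\item[(c)] Let $\beta$ be the first block of a non-periodic variable, with knots $s_r$. If $f(s)=O(s^\ell)$ at $0$, with $0\le\ell\le\bar p$, then
\[
\abs{\cI f(s)}+s\abs{(\cI f)'(s)}\lesssim(s/H)^\ell\abs{c}\qquad\text{for }0<s<s_{r_++1}.
\]
The symmetric statement holds for the last block.
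\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be the maximum of $\abs{f}$ on $[\xi_{r_-},\xi_{r_+}]$, an interval of length $\simeq H$. By \eqref{gamma} and \eqref{markov} we have $\abs{c_r-f(s)}\lesssim(h/H)F$ whenever $r\in\beta$ and $\abs{s-\xi_r}\lesssim h$. If $H/h$ exceeds a suitable constant, this gives $F\le2\abs{c}$, and then (a). In the situation of (c), \eqref{markov} and Taylor's formula give
\[
\abs{f^{(\nu)}(s)}\lesssim H^{-\nu}(s/H)^{(\ell-\nu)_+}\abs{c}\qquad\text{for }0\le s\lesssim H,\quad\nu\le p+1.
\]
The cases $\nu=0,1$ bound $f$ as required, and the case $\nu=p+1$ bounds $f-\cI f$ through \eqref{errpole}.

If $H/h$ is below that constant, (a) is trivial. In (c), only the $B_r$ with $r\in\beta$ are active, so $\abs{\cI f}+h\abs{(\cI f)'}\lesssim\abs{c}$. This suffices outside the first knot interval, where $s\simeq H$. On the first knot interval $\cI f$ is a polynomial of degree at most $p$ that is $O(s^\ell)$, and the claim follows by scaling.

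Finally, by (a) we have $\abs{c_r}\ge\abs{c}/2$ for a fixed fraction of the indices in $\beta$. By \eqref{stab}, $\abs{w}\gtrsim\abs{c}$ on a fixed fraction of the support of each such $B_r$, hence on a set of measure $\gtrsim H$. Removing small enough neighbourhoods of the end points, of size $\simeq H$, leaves half of this measure. This proves (b).
\end{proof}

\subsection{Bases and projections}

The spaces $X_j$ have bases that behave like B- and M-splines on a grid of size $H$.

\begin{lem}\label{lem:basis}
There are bases $(\Phi_i)$ of $X^0_j$ and $(\Psi_i\,ds)$ of $X^1_j$ such that
\begin{equation}\label{chain}
\sum_i\Phi_i=1,\qquad\Big(\sum_ia_i\Phi_i\Big)'=\sum_i(a_{i+1}-a_i)\Psi_i,\qquad\abs{\Phi_i}+H\abs{\Psi_i}\lesssim1.
\end{equation}
To each block $\beta$ belong $O(1)$ consecutive indices $i_-\le i\le i_+$, and adjacent blocks share one of them. The B-spline coefficients of $\sum_ia_i\Phi_i$ on $\beta$ depend only on $(a_i)_{i_-\le i\le i_+}$, with $c_{r_\pm}=a_{i_\pm}$. This dependence is an isomorphism onto $E_\beta$, uniformly bounded together with its inverse in the maximum norms.
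\end{lem}

\begin{proof}
The space $E_\beta$ contains the constants and the sequence $z_r=(\xi_r-\xi_{r_-})/(\xi_{r_+}-\xi_{r_-})$. Take a basis $w^1,w^2,\dots$ of its elements that vanish at $r_\pm$, orthonormal for the mean square over $\beta$. By Lemma~\ref{lem:block}(a) these sequences are uniformly bounded. Extend each of $z,z+w^1,z+w^2,\dots$ by $0$ to the left of $\beta$ and by $1$ to its right, and form the spline with these coefficients. Number the resulting splines $S_i$ consecutively, block after block. Set $\Psi_i=S_i'$ and $\Phi_i=S_{i-1}-S_i$, where on an interval the missing first and last terms are $1$ and $0$. Then on $\beta$,
\[
c_r=a_{i_-}+(a_{i_+}-a_{i_-})z_r+\sum_{\nu\ge1}(a_{i_-+\nu+1}-a_{i_-+\nu})w^\nu_r.
\]
This gives the isomorphism. The bound on $\Psi_i$ follows from Lemma~\ref{lem:block}(a) and \eqref{deriv}. For a periodic variable we make periodic choices on the real line, and take periodic coefficients.
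\end{proof}

We say that $\Psi_i$ belongs to $\beta$ if $i_-\le i<i_+$. The supports of $\Phi_i$ and $\Psi_i$ have length $O(H)$.

For each $i$ choose a block $\beta$ to which it belongs, and choose an end block if possible. By Lemma~\ref{lem:block}(b) and the Hahn--Banach theorem, the coefficient $a_i$ extends to a functional $\sigma_i(u)=\int_{I_\beta}u\psi_i$ with $\abs{\psi_i}\lesssim H^{-1}$. As in \cite{BRSV}, we use a primitive $U$ of $u$ to define
\begin{equation}\label{pi}
\pi u=\sum_i\sigma_i(u)\Phi_i,\qquad
\pi(u\,ds)=d\pi U=\sum_i(\sigma_{i+1}-\sigma_i)(U)\,\Psi_i\,ds,\qquad
G_1(u\,ds)=U-\pi U.
\end{equation}
At an end point with an essential condition, the functional of the end index is replaced by $0$ in the first formula, and by evaluation at that point in the other two.

Since $\sigma_i(1)=1$, these operators do not depend on the choice of $U$, and they preserve periodicity. Their kernels are supported within a distance $O(H)$ of the diagonal, and are bounded by $C/H$ for $\pi$ and by $C$ for $G_1$. Moreover $\pi$ is a projection onto $X_j\cap D$, the functions $G_1(u\,ds)$ vanish at the essential end points, and
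\begin{equation}\label{hom1}
I-\pi=dG_1+G_1d\qquad\text{on }D.
\end{equation}
This proves (P) on the interval and on the circle. Property (B) holds there with the bases $\Phi_i$ and $H\Psi_i\,ds$.

\subsection{Approximate reproduction of polynomial forms}

We fix a norm $\norm{\cdot}_\cP$ on the finite-dimensional space $\cP(\Omega)$.

\begin{lem}\label{lem:poly}
On every model domain we have $\cI\cP(\Omega)\subset Z_0\subset\dots\subset Z_J$. Moreover every $\ell$-form $e\in\cP(\Omega)$ satisfies
\begin{equation}\label{polyerr}
\abs{e-\cI e}(x)\lesssim\min\big(1,\eps_\ell(x)\big)\norm{e}_\cP.
\end{equation}
\end{lem}

\begin{proof}
On the interval and the circle this follows from Definition~\ref{def:uni} and \eqref{err}. Let $\Omega$ be a ball or a sphere, and assume the result on $\Gamma$. Then $\cI\cG\subset\cI_s\cT[A_0]$. With \eqref{PinG} this gives $\cI\cP(\Omega)\subset Z_0$. It also gives $Z_j\subset Z_{j+1}$, because a block $\beta'\subset\beta$ of the next level has $k(\beta')\ge k(\beta)$.

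Let $(e_\alpha)$ and $(\tilde e_\alpha)$ be fixed bases of the forms of degrees $\ell$ and $\ell-1$ in $\cP(\Gamma)$. An $\ell$-form $g\in\cG$, for the pole $s=0$, can be written
\begin{equation}\label{expand}
g=\sum_\alpha f_\alpha e_\alpha+\sum_\alpha\tilde f_\alpha'\,ds\wedge\tilde e_\alpha,\qquad f_\alpha,\tilde f_\alpha\in\cT,\quad\tilde f_\alpha(0)=0.
\end{equation}
As $g$ is bounded near the pole, \eqref{metric} shows that all $f_\alpha$ and $\tilde f_\alpha$ are $O(s^\ell)$.

Take $g=e$ with $\norm{e}_\cP=1$. On a sphere we may assume $s\le L/2$ by symmetry, so that $\rho\simeq s$. Replacing $e_\alpha$ and $\tilde e_\alpha$ by their images under $\cI$ changes $e$ by $O(\min(1,\eps_\ell(x)))$. This follows from \eqref{metric}, the induction hypothesis and $\delta\le\delta_\Gamma$. These images are bounded. Replacing next $f_\alpha$ and $\tilde f_\alpha$ by their images causes an error $O(h^{p+1})$ if $\ell=0$. If $\ell\ge1$, by \eqref{errpole} it causes an error of order at most
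\[
s^{1-\ell}\min(s,h)^p\,s^{(\ell-p-1)_+}\lesssim\min\big(1,\,h^p(h+s)^{1-\ell}\big).
\]
Since $\delta\le s$, this proves \eqref{polyerr}. On a product it suffices to write $e'\wedge e''-\cI e'\wedge\cI e''=(e'-\cI e')\wedge e''+\cI e'\wedge(e''-\cI e'')$.
\end{proof}

\section{Stable bases and commuting projections}\label{sec:polar}

In Sections~\ref{sec:B}--\ref{sec:corr}, $\Omega$ is $\Ball^n$ or $\Sph^n$ with $n\ge2$. We assume that the complexes $A_k$ on $\Gamma$ satisfy (B) and (P) at all levels, with operators $Q_k$ and $K_k$, and we prove (B) and (P) for $Z_j$. Replacing $K_k$ by $K_k(I-Q_k)$ preserves (P), so we may assume that
\begin{equation}\label{Kzero}
K_k=0\quad\text{on }A_k.
\end{equation}

Let $k_i'=k(\beta)$ for the block of $\Psi_i$, and let $k_i$ be the smallest value of $k(\beta)$ over the blocks to which $i$ belongs. Thus $k_i,k_{i+1}\le k_i'$. We consider forms
\begin{equation}\label{coef}
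v=\sum_i\Phi_ia_i+\sum_i\Psi_i\,ds\wedge b_i,\qquad\text{written } v=(a_i,b_i),
\end{equation}
whose logical derivative is
\begin{equation}\label{dcoef}
dv=(da_i,\ a_{i+1}-a_i-db_i).
\end{equation}
Let $Y$ be the complex of those with $a_i\in A_{k_i}$ and $b_i\in A_{k_i'}$. By Lemma~\ref{lem:basis},
\begin{equation}\label{ZY}
Z_j=\{v\in Y:\ v|_\beta\in(\cI\cG)|_\beta\text{ for each polar block }\beta\}.
\end{equation}

We describe the constructions at the pole $s=0$. On a sphere they are repeated at $s=\pi$, and the contributions of the two poles are added. Let $\{0,\dots,r_+\}$ be the polar block, and put
\[
s_*=s_{r_++1},\qquad s^*=s_{r_++p+1},\qquad\Omega_0=\{s<2s^*\}.
\]
We have $s_*\simeq s^*\simeq H$ and $s^*\le L/16+Ch$. The functions $\Phi_i$ and $\Psi_i$ that do not belong to the polar block vanish for $s<s_*$. The functionals $\sigma_i$ of the polar block are supported in $(0,s^*]$.

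Take the shortest initial sequence of blocks that contains the indices of all the $B_r$ active on $\Omega_0$, and let $i_1$ be its last index $i_+$. Then $i_1\lesssim1$, and the restriction of $v$ to $\Omega_0$ depends only on the coefficients that appear in the seminorm
\[
\cn{v}^2=H^{-2\ell}\Big(\sum_{i\le i_1}\norm{a_i}_{L^2(\Gamma)}^2+\sum_{i<i_1}\norm{b_i}_{L^2(\Gamma)}^2\Big),\qquad v\in Y^\ell.
\]
The B-splines of these blocks and of the next one are supported in $s\le L/4+Ch<L/3$. So the two poles do not interact, and along these blocks $k(\beta)$ is nondecreasing and bounded. At bounded levels, (B) on $\Gamma$ shows that all $L^q$ norms are equivalent and that $d$ is bounded. Hence \eqref{dcoef} gives
\begin{equation}\label{dcn}
\cn{dv}\lesssim H^{-1}\cn{v}\qquad\text{for }v\in Y.
\end{equation}

\subsection{Proof of property (B)}\label{sec:B}

\begin{lem}\label{lem:pole}
Every $v\in Z_j^\ell$ satisfies $\abs{v}\lesssim\cn{v}$ for $0<s<s_*$.
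\end{lem}

\begin{proof}
On the polar block, $v$ has the coefficients of $\cI g$ for some $g$ as in \eqref{expand}, and $v=\cI g$ for $s<s_*$. On that block, the B-spline coefficients of $\sum_i\Phi_ia_i$ are $\sum_\alpha\gamma_r(f_\alpha)\cI e_\alpha$. Those of the primitive $\sum_i\Phi_i\sum_{i'<i}b_{i'}$ are $\sum_\alpha\gamma_r(\tilde f_\alpha)\cI\tilde e_\alpha$. By Lemma~\ref{lem:basis}, both families are $O(H^\ell\cn{v})$ in $L^2(\Gamma)$.

By \eqref{polyerr}, the forms $\cI e_\alpha$ are bounded and converge to $e_\alpha$ in $L^2(\Gamma)$ as $h\to0$. They are therefore uniformly linearly independent for $h\le h_0$, and so are the $\cI\tilde e_\alpha$. It follows that $\abs{\gamma_r(f_\alpha)}$ and $\abs{\gamma_r(\tilde f_\alpha)}$ are $O(H^\ell\cn{v})$ on the block. We conclude by \eqref{metric} and Lemma~\ref{lem:block}(c), since $f_\alpha$ and $\tilde f_\alpha$ are $O(s^\ell)$.
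\end{proof}

Put $\rho_i=\max(\rho_\beta,H)$ for a block $\beta$ to which $i$ belongs. Neighbouring values are comparable, and by \eqref{iso},
\begin{equation}\label{iso2}
\rho_i2^{-k_i}\simeq\rho_i2^{-k_i'}\simeq H.
\end{equation}
For an $\ell$-form \eqref{coef} we introduce the scaled coefficients
\[
\hat a_i=\rho_i^{-\ell}a_i,\qquad\hat b_i=H^{-1}\rho_i^{1-\ell}b_i.
\]
Let $\pi$ and $G_1$ act on forms on $\Omega$ through the variable $s$. The functionals that define the coefficients $a_i$ and $b_i$ of $\pi u$ are supported in an interval $I_i$ of length $O(H)$. This interval is at distance $\gtrsim H$ from the poles, so that $\rho\simeq\rho_i$ on it. Thus $\pi u$ is defined for all $u\in L^1$, and by \eqref{metric} its coefficients satisfy
\begin{equation}\label{analysis}
\abs{\hat a_i(\omega)}_\Gamma+\abs{\hat b_i(\omega)}_\Gamma\lesssim H^{-1}\int_{I_i}\abs{u(s,\omega)}\,ds.
\end{equation}
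Conversely, if $\Phi_i$ or $\Psi_i$ does not belong to a polar block, then $\rho\simeq\rho_i$ on its support, and respectively
\begin{equation}\label{synthesis}
\abs{\Phi_ia_i}\lesssim\abs{\hat a_i}_\Gamma,\qquad\abs{\Psi_i\,ds\wedge b_i}\lesssim\abs{\hat b_i}_\Gamma.
\end{equation}

By \eqref{ZY}, a basis of $Z_j^\ell$ is formed by the following two families.

The first family consists of the forms $\rho_i^\ell\Phi_i\varphi$ and $H\rho_i^{\ell-1}\Psi_i\,ds\wedge\varphi$. Here $\Phi_i$ and $\Psi_i$ do not belong to a polar block, and $\varphi$ runs through the bases of $A^\ell_{k_i}$ and $A^{\ell-1}_{k_i'}$ respectively. These forms are bounded by \eqref{synthesis}. Their derivatives are $O(H^{-1}+\rho_i^{-1}2^{k_i})=O(H^{-1})$ by \eqref{iso2}. At radius $\rho_i$ an angle $2^{-k_i}$ spans a length $\simeq H$, so the statements on supports and points follow from those on $\Gamma$. For the coefficients we use $v=\pi v$, with $\pi$ taken for natural conditions. Property (B) on $\Gamma$ and \eqref{analysis} give
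\[
\abs{c_\mu}\lesssim2^{k_i(n-1)}H^{-1}\rho_i^{1-n}\norm{v}_{L^1(\cB(x_\mu,CH))}\simeq H^{-n}\norm{v}_{L^1(\cB(x_\mu,CH))}.
\]

The second family is a $\cn{\cdot}$-orthonormal basis of the $v\in Z_j^\ell$ whose coefficients $(a_i,b_i)$ vanish outside the polar block. It has $O(1)$ members, which we attach to the pole. They satisfy $\abs{\varphi}+H\abs{d\varphi}\lesssim1$. For $s<s_*$ this follows from Lemma~\ref{lem:pole} and \eqref{dcn}, and for $s\ge s_*$ it follows from \eqref{metric}, since $\rho\simeq H$ on that part of their support. Their coefficients in any $v\in Z_j^\ell$ are at most $\cn{v}$, and $\cn{v}\lesssim H^{-n}\norm{v}_{L^1(s<CH)}$ by \eqref{analysis}.

Away from the poles, the logical and distributional derivatives agree by (B) on $\Gamma$. They also agree across a pole. Indeed $v$ and $dv$ are bounded, and the gradient of a cutoff function at distance $t$ from the pole has $L^1$ norm $O(t^{n-1})$, which tends to zero with $t$. This proves (B).

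\subsection{A commuting projection away from the poles}

Applying the projections $Q_k$ ring by ring does not commute with $d$ where the level changes. We compensate for this with the homotopies $K_k$. For $v=(a_i,b_i)$, set
\[
\tilde b_i=b_i+K_{k_i}a_i-K_{k_{i+1}}a_{i+1},\qquad
Qv=\big(Q_{k_i}a_i,\ Q_{k_i'}\tilde b_i\big),\qquad
G_2v=\big(K_{k_i}a_i,\ -K_{k_i'}\tilde b_i\big).
\]

\begin{lem}\label{lem:Q}
The operator $Q$ is a projection onto $Y$. On forms \eqref{coef} with coefficients in $D(\Gamma)$ we have $I-Q=dG_2+G_2d$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{Kzero}. The first component of $dG_2v+G_2dv$ is $(dK_{k_i}+K_{k_i}d)a_i=a_i-Q_{k_i}a_i$. By \eqref{dcoef} and \eqref{homotopy} on $\Gamma$, the quantity $\tilde b_i$ associated with $dv$ is
\[
a_{i+1}-a_i-db_i+K_{k_i}da_i-K_{k_{i+1}}da_{i+1}=Q_{k_{i+1}}a_{i+1}-Q_{k_i}a_i-d\tilde b_i.
\]
The first two terms on the right lie in $A_{k_i'}$ by nestedness, so $K_{k_i'}$ annihilates them. The second component of $dG_2v+G_2dv$ is therefore
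\[
K_{k_{i+1}}a_{i+1}-K_{k_i}a_i+dK_{k_i'}\tilde b_i+K_{k_i'}d\tilde b_i=b_i-Q_{k_i'}\tilde b_i.\qedhere
\]
\end{proof}

Put $R=Q\pi$ and $G=G_1+G_2\pi$. The operator $R$ maps $L^1$ into $Y$ and is the identity on $Z_j\cap D$. Let $u$ be smooth, and supported away from $\partial\Omega$ in the essential case. By \eqref{metric}, the identity \eqref{hom1} remains true for $u$. With Lemma~\ref{lem:Q} we obtain
\begin{equation}\label{homR}
u-Ru=dGu+Gdu\quad\text{and}\quad dRu=Rdu\qquad\text{on }(0,L)\times\Gamma.
\end{equation}
In the essential case $Ru$ and $Gu$ have zero trace, because the last coefficient $a_i$ of $\pi u$ is zero and $G_1u$ vanishes at $s=1$.

In terms of scaled coefficients, $Q$ and $H^{-1}G_2$ are composed of the operators $Q_k$ and $(\rho_i/H)K_k$, acting on neighbouring indices. By \eqref{iso2} these are uniformly bounded on $L^q(\Gamma)$, and they enlarge supports by an angle $O(H/\rho_i)$. With \eqref{analysis} this gives first
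\begin{equation}\label{Rcn}
\cn{Ru}\lesssim H^{-n}\norm{u}_{L^1(s<CH)}\qquad\text{for all }u\in L^1.
\end{equation}
Suppose next that $u=0$ for $s<s^*$, and likewise at the other pole. Then the coefficients of $\pi u$, $Ru$ and $G_2\pi u$ vanish on the polar blocks, and $G_1u=0$ for $s<s_*$. All kernels therefore connect points at which the values of $\rho$ are comparable. By \eqref{analysis} and \eqref{synthesis},
\begin{equation}\label{Rlocal}
R\text{ and }H^{-1}G\text{ are $H$-local on such forms, and }Ru\in Z_j\cap D.
\end{equation}

\subsection{Correction at the poles and proof of property (P)}\label{sec:corr}

For general $u$ the form $Ru$ is not conforming. We first make $u$ constant near the pole, and then restore the projection property.

We use the averaged Poincar\'e operator $T$ of \cite[Sec.~4]{IL}, see also \cite{CM}. On a Euclidean ball it maps smooth forms to smooth forms of one degree less, and satisfies
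\[
dTu+Tdu=u-\bar u,\qquad\abs{Tu(y)}\lesssim\int\abs{y-z}^{1-n}\abs{u(z)}\,dz.
\]
Here $\bar u$ is the mean of $u$ against a fixed smooth weight if $u$ is a function, and $\bar u=0$ otherwise. We apply this on $\Omega_0$, which is a ball of radius $\simeq H$ in the coordinates $y=s\omega$, with a rescaled weight. Then $T$ has norm $O(H)$ on every $L^q(\Omega_0)$, and $\abs{\bar u}\lesssim H^{-n}\norm{u}_{L^1(\Omega_0)}$.

Let $\chi(s)$ be a smooth cutoff function supported in $\Omega_0$, equal to $1$ for $s\le s^*$, with $\abs{\chi}+H\abs{\chi'}\lesssim1$. Define
\[
Su=u-d(\chi Tu)-\chi Tdu=\big[(1-\chi)u-d\chi\wedge Tu\big]+\chi\bar u.
\]
The first expression shows that $S$ commutes with $d$, and the second that it is $H$-local. The bracket vanishes for $s<s^*$, so \eqref{Rlocal} applies to it. For the last term, $G\chi=0$, and $R\chi=\pi\chi$ is a bounded function supported in $s\lesssim H$. Its coefficients on the polar block are equal to $1$, so it lies in $Z_j\cap D$. Hence
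\[
\Pi'=RS,\qquad K'=\chi T+GS
\]
are such that $\Pi'$ and $H^{-1}K'$ are $H$-local, and $\Pi'$ maps into $Z_j\cap D$.

For $u$ as in \eqref{homR}, we may apply \eqref{homR} to $Su$. The forms $GSu$, $GdSu$ and $Su-RSu$ vanish for $s<s_*$, so the identity holds across the poles. This gives $K'u\in D$ and
\begin{equation}\label{homprime}
u-\Pi'u=dK'u+K'du.
\end{equation}
Both facts extend to all $u\in D$ by density.

The operator $\Pi'$ fixes every element of $Z_j\cap D$ that is constant on $\Omega_0$ (which means zero if $\ell\ge1$), since $S$ and $R$ do. To reduce to this case, define for $v=(a_i,b_i)\in Z_j$
\[
\kappa v=\sum_{i\le i_1}\Phi_i\sum_{i'<i}b_{i'}.
\]
We claim that $\kappa v\in Z_j\cap D$. It lies in $Y$ because the levels are nondecreasing, and it vanishes for $s\ge L/3$. On the polar block, with $g$ as in \eqref{expand}, it has the coefficients of $\cI\sum_\alpha\tilde f_\alpha\tilde e_\alpha$. Now $\sum_\alpha\tilde f_\alpha\tilde e_\alpha$ is the image of $g$ by the classical Poincar\'e operator, which integrates along the rays from $y=0$. It is therefore smooth at the pole and belongs to $\cG$. This proves the claim.

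On $\Omega_0$ we have $\kappa(a+ds\wedge b)=\int_0^sb$, so by \eqref{metric}
\begin{equation}\label{kappa}
v-d\kappa v-\kappa dv=a_0\qquad\text{on }\Omega_0.
\end{equation}
Here $a_0$ is a constant if $\ell=0$, and $a_0=0$ otherwise.

It remains to extend $d\kappa+\kappa d$ boundedly to $L^1$. Let $O:Y\to Z_j$ replace the coefficients on each polar block by their $\cn{\cdot}$-orthogonal projection onto those allowed in \eqref{ZY}. Set
\[
\Lambda u=d\,\kappa ORu+\kappa O\,dRu,\qquad u\in L^1,
\]
where $dRu\in Y$ is given by \eqref{dcoef}. Clearly $\cn{\kappa v}\lesssim H\cn{v}$, and expanding $\kappa v$ in the basis of Section~\ref{sec:B} gives $\abs{\kappa v}+H\abs{d\kappa v}\lesssim H\cn{v}$. By \eqref{dcn} and \eqref{Rcn},
\[
\abs{\Lambda u}\lesssim\cn{Ru}\lesssim H^{-n}\norm{u}_{L^1(s<CH)}.
\]
As $\Lambda u$ is supported in $s\lesssim H$, the operator $\Lambda$ is $H$-local. It maps into $Z_j\cap D$. On $D$ we have $dR=Rd$ by \eqref{homR} and density, so $\Lambda=d(\kappa OR)+(\kappa OR)d$ commutes with $d$. We finally define
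\[
\Pi=\Pi'+\Lambda-\Pi'\Lambda,\qquad K=K'(I-\Lambda).
\]
Then $\Pi$ maps into $Z_j\cap D$, both $\Pi$ and $H^{-1}K$ are $H$-local, and $KD\subset D$. Since $I-\Pi=(I-\Pi')(I-\Lambda)$, the identity \eqref{homotopy} follows from \eqref{homprime}. If $v\in Z_j\cap D$, then $\Lambda v=d\kappa v+\kappa dv$. By \eqref{kappa}, $\Pi'$ fixes $v-\Lambda v$, and so $\Pi v=v$. This proves (P).

\subsection{Proof of Theorem~\ref{thm:main}(i)--(iii)}

By induction on the dimension, (B) and (P) hold at all levels on all elementary domains. On a product $\Omega_1\times\Omega_2$ we take the exterior products of the bases. By the Hahn--Banach theorem, the coefficient bounds in (B) amount to bounded local kernels, and these can be multiplied. For (P) we set
\[
\Pi(u_1\wedge u_2)=\Pi u_1\wedge\Pi u_2,\qquad
K(u_1\wedge u_2)=Ku_1\wedge u_2+(-1)^{\deg u_1}\,\Pi u_1\wedge Ku_2.
\]
Locality and boundedness follow from Fubini's theorem. The inclusion $Ku\in D$ and the identity \eqref{homotopy} are immediate on products of smooth forms, whose span is dense in $D$. Taking $j=J$ gives (ii) and (iii). Here \eqref{inverse} follows from (B) by H\"older's inequality and bounded overlap, and the statement on cohomology follows from \eqref{homotopy}.

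For (i), it suffices to consider a basis function on a ball or a sphere, supported in $\{\delta\ge2\eta\}$. Its radial factor is supported in $\{\rho\ge2\eta\}$, and its angular factor in $\{\delta_\Gamma\ge2\eta\}$. The latter lies in $A_J$ by induction. The blocks of level $J$ on which it has a nonzero coefficient satisfy $\rho_\beta\ge\eta$, so that $k(\beta)=J$. The univariate conditions are void at level $J$, and (i) follows.\qed

\section{Approximation properties}\label{sec:approx}

We now prove Theorem~\ref{thm:main}(iv). The case $m=0$ is the local boundedness of $\Pi$, so let $m\ge1$. Below, $\cB$ denotes balls $\cB(x,Ch)$ whose constant may grow from one occurrence to the next. The function $\eps_\ell$ varies by a bounded factor on such a ball.

The orthogonal projection onto the tangent space at $x$ is a uniformly smooth chart. It maps a neighbourhood of $\cB$ in $\Omega$ onto a convex set whose diameter and inradius are $\simeq h$. In this chart take the averaged Taylor polynomial of $u$ of degree $m-1$ \cite[Ch.~4]{BS}, and pull it back to $\Omega$. The chart is the restriction of a linear map, and $m-1+\ell\le\bar p$, so we obtain a form $e\in\cP(\Omega)$. The Bramble--Hilbert lemma and the stability of averaged Taylor polynomials give
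\begin{equation}\label{BH}
\norm{u-e}_{L^q(\cB)}+h\norm{u-e}_{W^{1,q}(\cB)}\lesssim h^m\norm{u}_{W^{m,q}(\cB)},\qquad
h^{n/q}\norm{e}_\cP\lesssim\norm{u}_{W^{m,q}(\cB)}.
\end{equation}

With natural conditions, $\Pi$ fixes $\cI e$ by Lemma~\ref{lem:poly}. Hence $u-\Pi u=(I-\Pi)(u-\cI e)$, and
\[
\norm{u-\Pi u}_{L^q(\cB(x,h))}\lesssim\norm{u-e}_{L^q(\cB)}+\norm{e-\cI e}_{L^q(\cB)}.
\]
Now \eqref{localerr} follows from \eqref{BH} and \eqref{polyerr}.

With essential conditions, let $v=\sum_\mu c_\mu\varphi_\mu$ be the projection of $u$ for natural conditions. Remove from this sum the basis functions with a nonzero trace, and call the result $v_0\in Z_h\cap D$. A basis function has a nonzero trace on a face of $\Omega$ exactly when its factor in the normal variable is the function $\Phi_i$ of the end index. These traces are, up to factors $\simeq1$, a basis of type (B) on the face, at a scale $\simeq h$. Thus each removed coefficient near $x$ is bounded by a multiple of the mean modulus of the trace of $v$ on the face near $x$. As $u$ has zero trace, this is also the trace of
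\[
(v-\cI e)+(\cI e-e)+(e-u).
\]
The first term lies in $Z_h$, so it is $O(h^{-n/q}\norm{v-\cI e}_{L^q(\cB)})$ pointwise by (B). The second is bounded by \eqref{polyerr}. The third is bounded by the scaled trace inequality and \eqref{BH}. Together with the natural case, this shows that $\norm{v-v_0}_{L^q(\cB)}$, and hence $\norm{u-v_0}_{L^q(\cB)}$, is bounded by the right-hand side of \eqref{localerr}. We conclude by writing $u-\Pi u=(I-\Pi)(u-v_0)$.

Finally, $\eps_\ell\lesssim h^{p+1-\min(\ell,n_*)}$. Summing \eqref{localerr} over a cover with bounded overlap gives \eqref{globalerr}.\qed

\section{Eigenvalues and Maxwell's equations}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:spec}}

Let $\mathcal N$ be the kernel of $d$ in $V^\ell$, and let $\mathcal N_h=\mathcal N\cap Z_h$. The $\lambda_i$ are the min-max values of $\norm{du}^2/\dist(u,\mathcal N)^2$ on $V^\ell/\mathcal N$. The $\lambda_{h,i}$ are given by the same formula on $(Z^\ell_h\cap D)/\mathcal N_h$. For $v\in Z_h^\ell\cap D$ and $z\in\mathcal N$ we have $\Pi z\in\mathcal N_h$ and $v-\Pi z=\Pi(v-z)$. Hence
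\[
\dist(v,\mathcal N)\le\dist(v,\mathcal N_h)\lesssim\dist(v,\mathcal N),
\]
which gives $\lambda_{h,i}\gtrsim\lambda_i$.

For the converse, let $u$ be in the span of the first $i$ exact eigenforms. Since $dKu\in\mathcal N$, \eqref{homotopy} yields
\[
\dist(\Pi u,\mathcal N_h)\ge\norm{u}-\norm{Kdu}\ge(1-Ch\lambda_i^{1/2})\norm{u},\qquad
\norm{d\Pi u}=\norm{\Pi du}\lesssim\lambda_i^{1/2}\norm{u}.
\]
If $Ch\lambda_i^{1/2}\le1/2$, these forms $\Pi u$ span a trial space of dimension $i$, and $\lambda_{h,i}\lesssim\lambda_i$. Otherwise \eqref{inverse} gives $\lambda_{h,i}\lesssim h^{-2}\lesssim\lambda_i$.

By \eqref{localerr}, $\Pi u\to u$ in $L^2$ for smooth $u$ supported away from the singular set and the boundary. By uniform boundedness this holds for all $u\in L^2$, and by commutation it holds in $V^\ell$. The convergence of eigenvalues now follows from \cite[Sec.~3.6]{AFW}. It is proved there for any asymptotically dense family of subcomplexes with uniformly $L^2$-bounded commuting projections, in a Hilbert complex with the compactness property. The de Rham complex of a compact Lipschitz manifold has this property.\qed

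\subsection{Proof of Corollary~\ref{cor:maxwell}}

Write $\tau=\Delta t$. By \eqref{inverse} we can choose $c_0$ so that $\tau\norm{d}_{Z_h^1}\le1$. Let $d^*$ be the adjoint of $d$ on the discrete spaces. Without source, \eqref{leap} advances $(\bE^\nu,\bB^{\nu+1/2})$ by the map
\[
(e,b)\mapsto(e',b'),\qquad e'=e+\tau d^*b,\qquad b'=b-\tau de'.
\]
It preserves $\norm{e}^2+\norm{b}^2+\tau\sprod{de}{b}$, since the values before and after the step both equal $\sprod{e}{e'}+\norm{b}^2$. This quadratic form is uniformly equivalent to $\norm{e}^2+\norm{b}^2$, which proves stability.

Let $P_0$ be the orthogonal projection onto $Z_h\cap D$, and put
\[
e^\nu=\bE^\nu-\Pi\bE(t_\nu),\qquad b^{\nu+1/2}=\bB^{\nu+1/2}-P_0\bB(t_{\nu+1/2}).
\]
We have $d\Pi\bE=-\Pi\partial_t\bB$, and $\sprod{P_0\bB}{dv}=\sprod{\bB}{dv}$ for discrete $v$. Therefore
\[
e^{\nu+1}=e^\nu+\tau d^*b^{\nu+1/2}+\tau f^\nu,\qquad b^{\nu+1/2}=b^{\nu-1/2}-\tau de^\nu+\tau g^\nu,
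\]
with
\[
f^\nu=P_0\partial_t\bE(t_{\nu+1/2})-\Pi\frac{\bE(t_{\nu+1})-\bE(t_\nu)}{\tau},\qquad
g^\nu=\Pi\partial_t\bB(t_\nu)-P_0\frac{\bB(t_{\nu+1/2})-\bB(t_{\nu-1/2})}{\tau}.
\]
The set $\{\delta<t\}$ has measure $O(t^2)$, so $\norm{\eps_1}_{L^2}+\norm{\eps_2}_{L^2}\lesssim h^p\abs{\log h}^{1/2}$. By \eqref{localerr} with $q=\infty$ and $m=p$, the forms $u\in V^\ell\cap W^{p,\infty}$ with $\ell=1,2$ satisfy
\begin{equation}\label{logerr}
\norm{u-P_0u}\le\norm{u-\Pi u}\lesssim h^p\abs{\log h}^{1/2}\norm{u}_{W^{p,\infty}}.
\end{equation}
With Taylor's formula in time, it follows that $f^\nu$ and $g^\nu$ are $O(\tau^2+h^p\abs{\log h}^{1/2})$. So are the initial errors, because $e^0=0$ and $\bB^{1/2}=\Pi(\bB+\frac\tau2\partial_t\bB)(0)$. Each step adds the perturbation $(\tau f^\nu,\ \tau g^{\nu+1}-\tau^2df^\nu)$ to the stable map above, and $\tau\norm{df^\nu}\le\norm{f^\nu}$. Summing over at most $T/\tau$ steps and using \eqref{logerr} once more completes the proof.\qed

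\appendix
\section{Standard facts on splines}

We refer to \cite{Sch} for the following facts. For a non-periodic variable the knots are
\[
0=s_0=\dots=s_p<s_{p+1}<\dots<s_N<s_{N+1}=\dots=s_{N+p+1}=L.
\]
For a periodic variable they form a strictly increasing sequence on $\RR$, invariant under translation by $2\pi$. The B-splines $B_r\ge0$ are supported in $[s_r,s_{r+p+1}]$, sum to one, and are locally linearly independent. The Greville points satisfy $\sum_r\xi_rB_r(s)=s$ and $\xi_{r+1}-\xi_r\simeq h$. We have
\begin{equation}\label{deriv}
\Big(\sum_rc_rB_r\Big)'=\sum_r(c_{r+1}-c_r)M_r,\qquad0\le M_r\lesssim h^{-1},\qquad\supp M_r=[s_{r+1},s_{r+p+1}].
\end{equation}
If $w=\sum_rc_rB_r$ and $I$ is a knot interval in the support of $B_r$, then
\begin{equation}\label{stab}
\abs{c_r}\lesssim\max_I\abs{w}.
\end{equation}

Put $\zeta_r=\xi_r$, except that for a non-periodic variable $\zeta_r=0$ if $r\le p$ and $\zeta_r=L$ if $r\ge N-p$. The de Boor--Fix functional $\gamma_r(f)$ is the $r$-th B-spline coefficient of the Taylor polynomial of degree $p$ of $f$ at $\zeta_r$. It has the form
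\begin{equation}\label{gamma}
\gamma_r(f)=f(\zeta_r)+\sum_{\nu=1}^pc_{r\nu}f^{(\nu)}(\zeta_r),\qquad\abs{c_{r\nu}}\lesssim h^\nu.
\end{equation}
The operator $\cI f=\sum_r\gamma_r(f)B_r$ reproduces polynomials of degree $p$, so that
\begin{equation}\label{err}
\abs{f-\cI f}(s)+h\abs{(f-\cI f)'}(s)\lesssim h^{p+1}\sup_{\abs{s'-s}\le Ch}\abs{f^{(p+1)}(s')},
\end{equation}
where $s'$ stays in the range of the variable. For a non-periodic variable, $\cI f$ is the Taylor polynomial of $f$ at $0$ on the first knot interval. Combining this with \eqref{err} gives, for $f$ smooth on $\RR$,
\begin{equation}\label{errpole}
\abs{f-\cI f}(s)+s\abs{(f-\cI f)'}(s)\lesssim s\,\min(s,h)^p\sup_{[0,Cs]}\abs{f^{(p+1)}},
\end{equation}
and symmetrically at $L$.

Finally, let $I$ be an interval of length $\abs{I}\le C$, and let $I^*\supset I$ be an interval of length at most $C\abs{I}$. For each fixed $\nu$ we have the Markov inequality
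\begin{equation}\label{markov}
\max_{I^*}\abs{f^{(\nu)}}\lesssim\abs{I}^{-\nu}\max_I\abs{f}\qquad\text{for all }f\in\cT.
\end{equation}
Indeed, $\cT$ is translation invariant, so we may take $I=[0,t]$. Let $(f_i)_{0\le i<\dim\cT}$ be the basis of $\cT$ whose derivatives at $0$ of order $k<\dim\cT$ equal $1$ for $k=i$ and $0$ otherwise. As $t\to0$, the functions $t^{-i}f_i(ty)$ converge to $y^i/i!$, locally uniformly with all their derivatives. They are thus linearly independent on $[0,1]$ for all $t\in[0,C]$, and \eqref{markov} follows by compactness.

\end{document}
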